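\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\e}{\mathbb{E}}

\title{Nearly Tight $(\alpha,\beta)$ Spanners from a Single Pruning Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chechik and Lifshitz (SODA'26) proved that, for $d\le k$, every undirected unweighted graph with $n$ vertices and $m$ edges has a subgraph with $O(n^{1+1/k}+(k+d\log d)n)$ edges in which pairs at distance at most $d$ remain within distance $2k+O(d\log d)$. They construct it in $O(m\sqrt n)$ expected time. Their proof combines a sample-and-prune phase, a second phase of ball growing with vertex budgets, and a degree-reducing transformation of the input.

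We give a short, self-contained proof of the full theorem that needs neither the second phase nor the transformation. The algorithm keeps sampling and pruning until no vertex is left. Its size and its running time both follow from one inequality, which expresses the fact that a vertex is pruned only once. With slightly smaller sampling probabilities, the same proof improves the size to $O(n^{1+1/k}+n\log d)$.
\end{abstract}

\section{Introduction}

A spanner replaces a graph by a sparse subgraph with roughly the same distances~\cite{PS89}. For an undirected unweighted graph $G=(V,E)$, a subgraph $H$ is an \emph{$(\alpha,\beta)$-spanner} if
\[
\dist_H(u,v)\le\alpha\cdot\dist_G(u,v)+\beta\qquad\text{for all }u,v\in V .
\]
Every $n$-vertex graph has a $(2k-1,0)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS93}, and Erd\H{o}s' girth conjecture implies that this is tight. The obstruction involves only adjacent pairs, and distant pairs can do much better. Elkin and Peleg~\cite{EP04} obtained multiplicative stretch $1+\varepsilon$, with an additive term that is superpolynomial in $k$.

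\medskip
\noindent\textbf{Additive terms linear in $k$.}
Baswana, Kavitha, Mehlhorn and Pettie~\cite{BKMP10} constructed $(k,k-1)$-spanners with $O(kn^{1+1/k})$ edges. Ben-Levy and Parter~\cite{BP20} reached $(O(k^\varepsilon),O_\varepsilon(k))$-spanners with $O_{\varepsilon,k}(n^{1+1/k})$ edges. Chechik and Lifshitz~\cite{CL26} then showed that pairs at distance at most $d$ can be kept within distance $2k+O(d\log d)$, which gives $(O(\log k),O(k))$-spanners.

Simpler arguments are known for parts of this range. Popova and Tzalik~\cite{PT26} analyzed a greedy algorithm for $d=2$ and for $d=\lceil\sqrt k\rceil$. Parter, Popova and Tzalik~\cite{PPT26} simplified the construction of~\cite{BP20}, at a small cost in size. To our knowledge, the only proof of the bound $2k+O(d\log d)$ so far is the original one.

\subsection{Our Results}

We give a simpler proof of the main theorem of Chechik and Lifshitz.

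\begin{theorem}[Theorem 1.1 of~\cite{CL26}]
\label{th:main}
Given an undirected unweighted graph $G$ with $n$ vertices and $m$ edges, and integers $1\le d\le k$, a randomized algorithm computes in $O(m\sqrt n)$ expected time a subgraph $H$ of expected size $O(n^{1+1/k}+(k+d\log d)n)$ such that, for every outcome of the random choices,
\[
\dist_G(u,v)\le d\quad\Longrightarrow\quad \dist_H(u,v)\le 2k+12\,d\lceil\log d\rceil=2k+O(d\log d).
\]
\end{theorem}

The algorithm of~\cite{CL26} starts with $\log d$ iterations that sample centers, link them, and prune the vertices near them. The analysis of these iterations bounds the expected size of a surviving ball, one iteration at a time. A second algorithm then sparsifies the remaining graph by ball growing. Since the balls are small only in expectation, it works with a distribution over graphs, assigns budgets to the vertices, and charges cheap and expensive balls separately. For the running time, both phases are rerun on a graph of small degree with zero-weight edges.

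Our main observation, Lemma~\ref{le:once}, is that the ball bound holds \emph{for all iterations together}: the suitably scaled ball sizes of a vertex have expected sum at most $2$, however many iterations there are. Additional iterations therefore add nothing to the bound. We can continue the loop until the graph is empty, so the second algorithm and its analysis disappear. Weighting the same inequality by degrees gives the running time on the input graph itself.

Changing only the sampling probabilities yields a sparser spanner.

\begin{theorem}
\label{th:sparse}
Theorem~\ref{th:main} also holds with expected size $O(n^{1+1/k}+n\log d)$.
\end{theorem}

\begin{corollary}
\label{co:ab}
For every integer $k\ge2$, every undirected unweighted $n$-vertex graph has an $(O(\log k),O(k))$-spanner with $O(n^{1+1/k}+n\log k)$ edges.
\end{corollary}

The corresponding bound in~\cite{CL26} is $O(n^{1+1/k}+kn)$. For $k=\lceil\log n\rceil$, the size drops from $O(n\log n)$ to $O(n\log\log n)$. We do not treat the separate result of~\cite{CL26} on hybrid spanners.

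\paragraph{Relation to Earlier Techniques.}
What we call link iterations, including the recurrence for their radii and their stretch argument, are due to Chechik and Lifshitz~\cite{CL26}. We reprove everything we use about them. Our tree iterations sample more and more centers and remove smaller and smaller balls, in the manner of Cohen's pairwise covers~\cite{Coh98}. Lemma~\ref{le:once} is close in spirit to the analysis of random-shift spanners~\cite{MPVX15,EN19}, in which few centers come close to capturing any given vertex. Charging a search to the vertices it visits follows Thorup and Zwick~\cite{TZ05}. Lowering the sampling probabilities to save a factor in the size follows~\cite{HP19,EN19b}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:construction} describes the algorithm and bounds its size and stretch. Section~\ref{sec:time} bounds its running time and completes the proof of Theorem~\ref{th:main}. Section~\ref{sec:sparse} proves Theorem~\ref{th:sparse} and Corollary~\ref{co:ab}.

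\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base $2$. We discard isolated vertices, so $n\le 2m$, and $\deg(v)\ge1$ denotes the degree of $v$ in $G$. We assume $k\ge2$, since for $k=1$ we may return $G$. Tossing a biased coin takes unit time.

The algorithm produces nested vertex sets $V_i$. We write $G_i=G[V_i]$ for the induced subgraph, $\dist_i$ for the distance in $G_i$, and
\[
B_i(v,r)=\{u\in V_i:\dist_i(v,u)\le r\}.
\]
A \emph{BFS forest from} $C\subseteq V_i$ joins each vertex of $G_i$ that can reach $C$ to a nearest vertex of $C$, its \emph{root}, by a shortest path. It has fewer than $n$ edges and is computed in $O(m)$ time.

\section{The Single-Loop $2k+O(d\log d)$ Spanner Construction}
\label{sec:construction}

\subsection{High-Level Intuition}

Suppose that we sample centers with probability $p$ and prune all vertices within distance $r$ of a center. A surviving vertex then typically has at most about $1/p$ vertices in its ball of radius $r$. The next iteration can use this in two ways.

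It can sample with probability $n^{1/k}p$ and add a whole BFS tree of depth $r$ for each center. A vertex lies in about $n^{1/k}$ of these trees, and the trees take care of every edge with an endpoint within distance $r-1$ of a center. We call this a \emph{tree iteration}.

Alternatively, it can sample with probability $\sqrt p$. Only about $n$ pairs of centers are then within distance $r$, so it can connect all these pairs. Together with a BFS forest, this takes care of every path of length $\ell$ that comes within distance $r/2-\ell$ of a center. We call this a \emph{link iteration}.

We use $\lceil\log d\rceil$ link iterations to bring the path length down from $d$ to $1$, and then about $k/d$ tree iterations to bring the radius down to $0$. Bounding each tree iteration separately would give about $(k/d)\,n^{1+1/k}$ edges, which is too many. However, a vertex with a large ball has a good chance of being pruned, and it is pruned only once. This removes the factor $k/d$.

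\subsection{The Construction}

Let
\[
h=\lceil\log d\rceil,\qquad R=\lceil k/2^h\rceil,\qquad L=R+h,\qquad \lambda=n^{1/(2^hR)}\le n^{1/k}.
\]
We define path lengths $\ell_i$, radii $r_i$ and probabilities $p_i$ by $\ell_0=1$, $r_0=0$, $p_0=1$ and
\[
\begin{array}{llll}
\ell_i=1, & r_i=r_{i-1}+1, & p_i=p_{i-1}/\lambda & \text{for } 1\le i\le R \quad\text{(tree iterations)},\\[3pt]
\ell_i=2\ell_{i-1},\quad & r_i=2r_{i-1}+2\ell_i,\quad & p_i=p_{i-1}^2 \quad& \text{for } R<i\le L \quad\text{(link iterations)}.
\end{array}
\]
For $0\le j\le h$ this gives $\ell_{R+j}=2^j$, $r_{R+j}=2^j(R+2j)$ and $p_{R+j}=\lambda^{-2^jR}$. Since $2^hR\le k+2^h-1\le k+h2^h$ and $d\le 2^h\le 2d$, we get
\begin{equation}
\label{eq:top}
\ell_L\ge d,\qquad p_L=1/n,\qquad r_L\le k+3h2^h\le k+6d\lceil\log d\rceil .
\end{equation}

Algorithm~\ref{al:spanner} is the entire construction. Its iterations are numbered downwards, from $L$ to $1$. The last one samples with probability $p_0=1$, so $V_0=\emptyset$.

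\medskip
\SetAlgoNoEnd
\begin{algorithm}[H]
\caption{\textsf{Spanner}$(G,d,k)$}
\label{al:spanner}
$H\gets(V,\emptyset)$ and $V_L\gets V$\;
\For{$i=L,L-1,\dots,1$}{
  \textbf{Sample:} make each vertex of $V_i$ a \emph{center} independently with probability $p_{i-1}$, and let $C_i$ be the set of centers\;
  \textbf{Search:} for each $c\in C_i$, grow a BFS tree $T_c$ of depth $r_i$ from $c$ in $G_i$\;
  \eIf{$i\le R$}{
    \textbf{Add trees:} add every $T_c$ to $H$\;
  }{
    \textbf{Add links:} for each $c\in C_i$, add to $H$ the paths of $T_c$ from $c$ to the other centers in $T_c$; also add a BFS forest from $C_i$ in $G_i$\;
  }
  \textbf{Prune:} $V_{i-1}\gets\{v\in V_i: B_i(v,r_{i-1})\cap C_i=\emptyset\}$\;
}
\Return $H$\;
\end{algorithm}

\subsubsection{Analysis}

Put $b_i(v)=|B_i(v,r_i)|$ if $v\in V_i$, and $b_i(v)=0$ otherwise. This number is determined before iteration $i$ begins. The following lemma controls both the size and the running time.

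\begin{lemma}
\label{le:once}
For every $v\in V$,
\[
\sum_{i=1}^{L}p_i\,\e[b_i(v)]\le 2 .
\]
\end{lemma}

\begin{proof}
The term $i=L$ is at most $p_L\cdot n\le1$. We claim that for $1\le i<L$,
\begin{equation}
\label{eq:once}
p_i\,\e[b_i(v)]\le\Pr[\,v\text{ is pruned in iteration }i+1\,].
\end{equation}
The events on the right are disjoint, so the claim implies the lemma.

To prove~\eqref{eq:once}, condition on $V_{i+1}$. If $v\notin V_{i+1}$, both sides are $0$. Otherwise let $B=B_{i+1}(v,r_i)$ and $b=|B|$. Iteration $i+1$ samples with probability $p_i$, and it prunes $v$ exactly when $B$ contains a center. If $v$ is pruned then $b_i(v)=0$, and if not then $b_i(v)\le b$, because $G_i\subseteq G_{i+1}$. Hence
\[
p_i\,\e[b_i(v)]\le b\,p_i(1-p_i)^{b}\le b\,p_i(1-p_i)^{b-1}=\Pr[\,B\text{ contains exactly one center}\,],
\]
which is at most the probability that $v$ is pruned.
\end{proof}

We next bound the number of edges.

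\begin{lemma}
\label{le:size}
The expected number of edges in $H$ is at most $2n\max\{\lambda,r_L\}+hn$.
\end{lemma}

\begin{proof}
Condition on $V_i$. The tree $T_c$ has fewer than $b_i(c)$ edges, so the expected number of edges added by a tree iteration is at most
\begin{equation}
\label{eq:tree}
p_{i-1}\sum_{v}b_i(v).
\end{equation}
In a link iteration, at most $\sum_v b_i(v)$ pairs of distinct vertices are within distance $r_i$ in $G_i$. Each pair consists of two centers with probability $p_{i-1}^2$, and it then contributes at most $r_i$ edges (we count ordered pairs). Including the forest, the expected number of added edges is at most
\begin{equation}
\label{eq:link}
n+r_i\,p_{i-1}^2\sum_{v}b_i(v).
\end{equation}
In the first case $p_{i-1}=\lambda p_i$, and in the second $r_i\,p_{i-1}^2\le r_L\,p_i$. Taking expectations and summing over the iterations, we obtain
\[
\e\bigl[|E(H)|\bigr]\le hn+\max\{\lambda,r_L\}\sum_{v}\sum_{i=1}^Lp_i\,\e[b_i(v)],
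\]
and Lemma~\ref{le:once} finishes the proof.
\end{proof}

The stretch bound is a single induction, and it holds for every outcome of the sampling.

\begin{lemma}
\label{le:stretch}
Let $0\le i\le L$, and let $P$ be a path in $G_i$ of length at most $\ell_i$ with endpoints $s,t$. Then $\dist_H(s,t)\le2r_i$.
\end{lemma}

\begin{proof}
The case $i=0$ is vacuous, as $V_0=\emptyset$. Let $i\ge1$.

Suppose first that iteration $i$ prunes no vertex of $P$, so $P$ lies in $G_{i-1}$. In a tree iteration $\ell_i=\ell_{i-1}$, and induction gives $\dist_H(s,t)\le2r_{i-1}\le 2r_i$. In a link iteration we cut $P$ into two paths of length at most $\ell_{i-1}$, and induction gives $\dist_H(s,t)\le4r_{i-1}\le2r_i$.

Otherwise, some vertex of $P$ is within distance $r_{i-1}$ of a center $c\in C_i$ in $G_i$. In a tree iteration, $s$ and $t$ are then within distance $r_{i-1}+1=r_i$ of $c$. Both lie in $T_c\subseteq H$, so $\dist_H(s,t)\le2r_i$.

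In a link iteration, let $s'$ and $t'$ be the roots of $s$ and $t$ in the BFS forest. As these are nearest centers,
\[
a:=\dist_i(s,s')+\dist_i(t,t')\le\dist_i(s,c)+\dist_i(t,c)\le 2r_{i-1}+\ell_i .
\]
Thus $\dist_i(s',t')\le a+\ell_i\le r_i$, so $H$ contains a path of length at most $r_i$ from $s'$ to $t'$. Adding the two forest paths gives $\dist_H(s,t)\le a+r_i\le2r_i$.
\end{proof}

\section{Running the Construction in $O(m\sqrt n)$ Time}
\label{sec:time}

\begin{lemma}
\label{le:time}
Algorithm~\ref{al:spanner} runs in $O(m\sqrt n+mL)$ expected time.
\end{lemma}

\begin{proof}
We store $H$ as one bit per edge of $G$. Building the adjacency lists of $G_i$, sampling, computing the forest and pruning take $O(m)$ time per iteration.

It remains to account for the trees. Growing $T_c$ costs $O(\deg(v))$ for each $v\in B_i(c,r_i)$. This also pays for adding to $H$ either $T_c$ or its subtree spanning the centers, which is found by repeatedly deleting leaves that are not centers. A vertex $v\in V_i$ is visited once for every center in $B_i(v,r_i)$. Given $V_i$, the expected number of visits is therefore $p_{i-1}b_i(v)$.

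Now $p_{i-1}\le\sqrt n\,p_i$. Indeed, the ratio $p_{i-1}/p_i$ equals $\lambda\le n^{1/k}\le\sqrt n$ in a tree iteration, and $p_i^{-1/2}\le p_L^{-1/2}=\sqrt n$ in a link iteration. By Lemma~\ref{le:once}, the expected cost of all trees is at most a constant times
\[
\sum_v\deg(v)\sum_{i=1}^Lp_{i-1}\,\e[b_i(v)]\le\sum_v\deg(v)\cdot2\sqrt n=4m\sqrt n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Replace $d$ by $\min\{d,n\}$ and $k$ by $\min\{k,1+\lceil\log n\rceil\}$. This only strengthens the stretch guarantee, and it increases $n^{1/k}$ by a factor of at most $2$. It is permitted because none of the lemmas uses $d\le k$. Now $L=O(\log n)$, so Lemma~\ref{le:time} gives expected time $O(m\sqrt n)$. Lemma~\ref{le:size} and~\eqref{eq:top} give expected size $O(n^{1+1/k}+(k+d\log d)n)$. Finally, $G_L=G$ and $\ell_L\ge d$. By Lemma~\ref{le:stretch} and~\eqref{eq:top}, every pair at distance at most $d$ in $G$ is at distance at most $2r_L\le2k+12d\lceil\log d\rceil$ in $H$.
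\end{proof}

\section{The Sparser Spanner Construction}
\label{sec:sparse}

The term $(k+d\log d)n$ comes from the factor $r_i$ in~\eqref{eq:link}. Sampling slightly fewer centers cancels this factor.

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
Cap $d$ and $k$ as above, and run Algorithm~\ref{al:spanner} with $q_i=p_i/(r_i+1)$ in place of $p_i$. The proof of Lemma~\ref{le:once} needs only $q_L\le1/n$, and that of Lemma~\ref{le:stretch} needs only $q_0=1$, so both lemmas still hold.

We have $r_i+1\le6(r_{i-1}+1)$ for all $1\le i\le L$. This is clear for tree iterations, and for link iterations it follows from $\ell_i=2\ell_{i-1}\le2r_{i-1}$. Hence $q_{i-1}/q_i\le6\,p_{i-1}/p_i\le6\sqrt n$, and the proof of Lemma~\ref{le:time} loses only a factor of $6$. The coefficients in~\eqref{eq:tree} and~\eqref{eq:link} become, respectively,
\[
q_{i-1}\le6\lambda\,q_i
\qquad\text{and}\qquad
r_i\,q_{i-1}^2=\frac{r_i(r_i+1)}{(r_{i-1}+1)^2}\,q_i\le36\,q_i .
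\]
Summing as in Lemma~\ref{le:size}, the expected size is at most $2n\max\{6\lambda,36\}+hn=O(n^{1+1/k}+n\log d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:ab}]
Apply Theorem~\ref{th:sparse} with $d=\lceil k/\log k\rceil$, and fix an outcome whose size is at most the expectation. Cut a shortest path of length $D$ into at most $D/d+1$ pieces of length at most $d$. Each piece has a replacement in $H$ of length $2k+O(d\log d)=O(k)$, for a total of $O(D\log k+k)$.
\end{proof}

\end{document}
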